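# Monitorability for Least Fixed Points over Systems with Data: From Infinite to Finite Traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A runtime monitor can confirm a specification only when a finite part of the execution guarantees it. For the modal μ-calculus with data and without greatest fixed points, Aceto et al. showed that optimal monitors are computable, and that a fragment with guarded universal quantifiers expresses exactly the monitorable formulae. We give a short proof, which evaluates formulae on finite traces and exchanges two data values. We also show that the second statement needs the usual convention that variables are not rebound, and is false without it. For formulae that do rebind variables, we give an exact characterisation by a translation of linear size.

## 1 Introduction

In runtime verification, a monitor watches one execution of a system and must base its verdict on a finite prefix. Two questions follow: which specifications can be confirmed in this way, and what is the best a monitor can do for the others? Over finite alphabets, both are well understood for the modal μ-calculus [2, 3]. With data, a universal quantifier creates infinitely many obligations. Each may be met in finite time although no prefix meets them all.

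Aceto, Achilleos, Attard, Exibard, Francalanza, Ingólfsdóttir and Lehtinen [1, Theorem 25] address both questions for $\mathrm{minHML}^d$, the logic with data and least fixed points. Their theorem states that every formula has an effective optimal monitor, and that a formula is monitorable if and only if it is equivalent to a *guarded* one. The proof uses two annotation semantics, two substitution lemmata for annotations, and a translation that unfolds fixed points.

We start instead from one observation. If a trace omits infinitely many data values, then any formula that holds on it already holds on a finite prefix. Our contributions are:

- A direct construction of optimal monitors for all of $\mathrm{minHML}^d$, which does not involve the guarded fragment (Theorem 6).
- A short proof of the characterisation by guarded formulae (Theorem 8).
- A clarification of its statement. The paper [1] works up to alpha-conversion, but its grammar also allows a variable to be rebound within its own scope. Without rebinding, we prove the theorem as stated. With rebinding, we prove all of it except the "if" direction, which is false (Example 12).
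- A replacement that holds with or without rebinding: a formula is monitorable exactly when doubling its variables preserves its meaning (Theorem 14).

No result of [1] is assumed. We use only the Knaster–Tarski theorem and König's lemma.

**Related work.** The only earlier proof we know is that of [1]. We take the guarded fragment from there, and our translation into it is a simplified form of theirs. That paper also lets one unseen value represent all others, moves traces into a co-infinite part of the domain, and applies König's lemma up to renaming. The saving here comes from applying these ideas to finite traces, where a single transposition replaces the manipulation of annotations.

Our finite-trace semantics is a data version of the strong semantics of Eisner et al. [6] and of the informative prefixes of Kupferman and Vardi [10]. Artale et al. [5] compare finite and infinite traces in first-order temporal logic, and Amara et al. [4] study maximal monitorable fragments of timed logics.

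The interchangeability of fresh values is the some/any principle of Gabbay and Pitts [7]. It also underlies first-order monitoring [8] and model checking for μ-calculi with atoms [9].

## 2 The Logic $\mathrm{minHML}^d$

### 2.1 Data Words and Traces

Let $\mathbb D$ be a countably infinite set of values, identified with $\mathbb N$ for computational purposes. A *trace* is a word of $\mathbb D^\omega$, and a *finite trace* is a word of $\mathbb D^*$. A trace is *sparse* if infinitely many values do not occur in it. Suffixes of sparse traces are sparse.

### 2.2 Syntax and Semantics

The formulae are
$$\varphi ::= \mathsf{tt}\mid\mathsf{ff}\mid\langle b\rangle\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists x.\varphi\mid\forall x.\varphi\mid\min X.\varphi\mid X,$$
where $b$ is a Boolean combination of equalities between data variables and the symbol $\star$, which denotes the current letter. The box $[b]\varphi$ of [1] is equivalent to $\langle\neg b\rangle\mathsf{tt}\vee\langle b\rangle\varphi$, so we treat it as an abbreviation. An occurrence of $X$ refers to the nearest enclosing binder $\min X.\varphi_X$. As in [1], it must lie under a modality within $\varphi_X$.

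We always work inside a closed formula, and "subformula" means an occurrence. The *scope* of a subformula is the set of data variables quantified above it. A formula is *clean* if no quantifier binds a variable that is already in scope. Cleanliness is assumed only where stated.

An *environment* $\delta$ assigns values to the finitely many data variables of the formula. Given an interpretation $\rho$ of the recursion variables, a subformula $\chi$ denotes a set $[\![\chi]\!]\rho$ of pairs $(t,\delta)$, with $t$ a trace. Connectives and quantifiers have their usual meaning. The formula $\langle b\rangle\chi$ requires that the first letter satisfy $b$ and the rest satisfy $\chi$. Finally, $X$ denotes $\rho(X)$, and $\min X.\varphi_X$ denotes the least fixed point of $R\mapsto[\![\varphi_X]\!]\rho[X\mapsto R]$.

A closed formula $\varphi$ thus defines a set of traces $[\![\varphi]\!]$. We write $\varphi\equiv\psi$ when $[\![\varphi]\!]=[\![\psi]\!]$.

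**Example 1.** The formula $\mathrm{Occ}(x)=\min X.(\langle\star=x\rangle\mathsf{tt}\vee\langle\mathsf{true}\rangle X)$ says that the value of $x$ occurs. Hence $\varphi_{\rm all}=\forall x.\mathrm{Occ}(x)$ says that every value occurs. It is satisfiable, but no finite prefix guarantees it.

### 2.3 Finite-Trace Semantics

For $s$ **finite or infinite**, let $(s,\delta)\models\chi$ be the least relation closed under the following rules. There is no rule for $\mathsf{ff}$.

| $\chi$ | $(s,\delta)\models\chi$ holds if |
|---|---|
| $\mathsf{tt}$ | always |
| $\langle b\rangle\theta$ | $s=as'$, $b$ is true under $\delta$ with $\star=a$, and $(s',\delta)\models\theta$ |
| $\theta_1\vee\theta_2$, $\ \theta_1\wedge\theta_2$ | $(s,\delta)\models\theta_i$ for some, respectively each, $i$ |
| $\exists x.\theta$, $\ \forall x.\theta$ | $(s,\delta[x\mapsto d])\models\theta$ for some, respectively each, $d\in\mathbb D$ |
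| $X$, $\ \min X.\varphi_X$ | $(s,\delta)\models\varphi_X$ |

Derivations are well-founded trees, possibly infinitely branching, so we can argue by induction on them. The next lemma is the standard fact that nested least fixed points can be taken simultaneously. It is proved in Appendix A.1.

**Lemma 2.** For closed $\varphi$ and infinite $t$, we have $t\in[\![\varphi]\!]$ if and only if $(t,\delta)\models\varphi$.

**Lemma 3.**

1. *(Extension)* If $u$ is finite and $(u,\delta)\models\chi$, then $(us,\delta)\models\chi$ for every $s$.
2. *(Renaming)* If $\pi$ is a bijection of data domains and $(s,\delta)\models\chi$, then $(\pi s,\pi\delta)\models\chi$.
3. *(Locality)* Whether $(s,\delta)\models\chi$ depends on $\delta$ only through its values on the scope of $\chi$.
4. *(Decidability)* For finite $u$, it is decidable whether $(u,\delta)\models\chi$.

*Proof.* Each rule preserves the first three properties. For locality, note that the scope of $\varphi_X$ is contained in that of every occurrence of $X$.

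For decidability, apply the rules backwards. This terminates, since every cycle passes through a modality and consumes a letter. By renaming, a quantifier need only try the values in $u$ and $\delta$, and one other value. ∎

For closed $\varphi$ we omit $\delta$. A *witness* for $(t,\delta)\models\chi$ is a finite prefix $u$ of $t$ with $(u,\delta)\models\chi$. By extension, any longer prefix is also a witness.

## 3 Monitorability and Optimal Monitors

### 3.1 Monitorability

As in the theorem of [1], we monitor for satisfactions. A monitor is then described by the set of finite traces it accepts, which is closed under extension.

**Definition 4.** Let $\varphi$ be closed. A finite trace $w$ is *good* for $\varphi$ if $w\mathbb D^\omega\subseteq[\![\varphi]\!]$. A monitor is:

- *sound* if it accepts only good finite traces;
- *optimal* if it accepts exactly the good finite traces;
- *effective* if the set it accepts is the language of a Turing machine.

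The formula $\varphi$ is *monitorable* if some sound monitor accepts a prefix of every trace in $[\![\varphi]\!]$.

Let $\mathrm{int}(\varphi)$, the *interior* of $\varphi$, be the set of traces with a good prefix. Then $\varphi$ is monitorable exactly when $[\![\varphi]\!]=\mathrm{int}(\varphi)$. By extension, a finite trace that satisfies $\varphi$ is good for $\varphi$.

### 3.2 Optimal Monitors

Example 1 shows that a satisfaction need not have a witness. This cannot happen on a sparse trace.

**Lemma 5.** If $t$ is sparse and $(t,\delta)\models\chi$, then this judgement has a witness.

*Proof.* We use induction on the derivation. For $\mathsf{tt}$, take the empty prefix. For a modality, put the first letter of $t$ in front of a witness for the premise. For the other rules with finitely many premises, take the longest of their witnesses.

For $\forall x.\theta$, each premise $(t,\delta[x\mapsto d])\models\theta$ has a witness $u_d$. Choose a value $c$ that occurs neither in $t$ nor in $\delta$. If $d$ occurs neither in $u_c$ nor in $\delta$, then exchanging $c$ and $d$ fixes $u_c$ and turns $\delta[x\mapsto c]$ into $\delta[x\mapsto d]$. So $u_c$ is also a witness for $d$. Only finitely many values $d$ remain, and the longest among $u_c$ and their witnesses $u_d$ serves for all values. ∎

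**Theorem 6.** Let $\varphi$ be closed. A finite trace $w$ is good for $\varphi$ if and only if there is an $n$ such that $wv\models\varphi$ for all $v\in\mathbb D^n$. Consequently, $\varphi$ has an effective optimal monitor.

*Proof.* The condition is sufficient by extension. For the converse, choose distinct values $e_1,e_2,\dots$ outside $w$, leaving infinitely many values unused. Call $v$ *normal* if, for each $i$, its $i$-th letter occurs in $w$ or is among $e_1,\dots,e_i$. There are finitely many normal words of each length. Every finite word can be made normal by a permutation that fixes the letters of $w$. By renaming, it therefore suffices to consider normal $v$.

Suppose $w$ is good. The normal words $v$ with $wv\not\models\varphi$ are closed under prefixes, so they form a finitely branching tree. An infinite branch would give a sparse trace that extends $w$, and hence satisfies $\varphi$, but has no witness. This contradicts Lemma 5. By König's lemma the tree is finite, and any $n$ exceeding its height will do.

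On input $w$, the monitor tries $n=0,1,2,\dots$ and accepts once $wv\models\varphi$ for all normal $v$ of length $n$. Each test is decidable by Lemma 3. ∎

**Corollary 7.** Let $\iota:\mathbb D\to\mathbb D$ be an injection whose range omits infinitely many values. For closed $\varphi$ and every trace $t$,
$$t\in\mathrm{int}(\varphi)\iff\text{some finite prefix of }t\text{ satisfies }\varphi\iff\iota t\models\varphi .$$
In particular, formulae that agree on sparse traces have the same interior.

*Proof.* The first equivalence follows from Theorem 6. On the letters of a finite trace $u$, the map $\iota$ agrees with a permutation, so $u\models\varphi$ if and only if $\iota u\models\varphi$. Since $\iota t$ is sparse, the second equivalence follows from Lemma 5 and extension. ∎

## 4 Maximal Monitorable Fragments

### 4.1 The Guarded Fragment Is Maximal…

We recall the fragment $\mathrm{minHML}^d_{\forall_g}$ of [1]. Write $Fx$ for $F\cup\{x\}$ and $V\bar x$ for $V\setminus\{x\}$. Let $\star\neq V$ be the conjunction of the constraints $\star\neq y$ for $y\in V$, and put
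$$x\neq F:=\bigwedge_{y\in F\bar x}\langle x\neq y\rangle\mathsf{tt},\qquad x\sim F:=\bigvee_{y\in F\bar x}\langle x=y\rangle\mathsf{tt},$$
$$\forall x\le\gamma+F.\,\chi\ :=\ \exists x.(x\neq F\wedge\gamma)\ \wedge\ \forall x.\big((x\neq F\wedge\gamma)\vee\chi\big).$$
The formula $\gamma$ is the *guard*. For finite sets $V\subseteq F$, the formulae of *sort* $(V,F)$ are
$$
\begin{aligned}
\varphi_{V,F}::={}&\mathsf{tt}\mid\mathsf{ff}\mid X\mid\min X.\varphi_{V,F}\mid\varphi_{V,F}\vee\varphi_{V,F}\mid\varphi_{V,F}\wedge\varphi_{V,F}\\
&\mid\langle b\wedge\star\neq V\rangle\varphi_{V,F}\ \mid\ \forall x\le\varphi_{Vx,Fx}+F.\,\varphi_{V\bar x,Fx}\\
&\mid\exists x.\big((x\neq V\wedge\varphi_{V\bar x,Fx})\vee(x\sim V\wedge\varphi_{Vx,Fx})\big),
\end{aligned}
$$
where the variables of $b$ lie in $F$. A closed formula is *guarded* if it has sort $(\varnothing,\varnothing)$. Within such a formula, $F$ is always the current scope.

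**Theorem 8.** Let $\varphi$ be a closed formula of $\mathrm{minHML}^d$.

1. If $\varphi$ is equivalent to a clean guarded formula, then $\varphi$ is monitorable.
2. If $\varphi$ is monitorable, then it is equivalent to a guarded formula, which can be chosen clean if $\varphi$ is clean.

**Guarded formulae have witnesses.** Lemma 5 used sparseness only to find a value whose witness serves for all but finitely many values. A guard supplies such a value on any trace.

**Lemma 9.** Let $\forall x\le\gamma+F.\,\chi$ occur in a clean guarded formula. Let $u$ be finite, let $c,d\notin\delta(F)$, and suppose that $d$ does not occur in $u$. If $(u,\delta[x\mapsto c])\models\gamma$, then $(u,\delta[x\mapsto d])\models\gamma$.

*Proof.* Let $\pi$ exchange $c$ and $d$. We claim that
$$(v,\eta)\models\theta\quad\text{implies}\quad(v,\pi\eta)\models\theta$$
whenever $\theta$ is a subformula of $\gamma$, $v$ is a suffix of $u$, and $\eta$ agrees with $\delta[x\mapsto c]$ on $Fx$. The lemma then follows by locality. We use induction on the derivation, and three cases need comment.

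- *Quantifiers.* By cleanliness, the bound variable is outside $Fx$, so the condition on $\eta$ persists. The premise for a value $e$ yields the new premise for $\pi e$, and $\pi$ is a bijection.
- *Modalities.* By cleanliness, $x$ belongs to $V$ throughout $\gamma$. So each constraint either does not mention $\star$ or has the conjunct $\star\neq x$. In the latter case the letter read is neither $c$ nor $d$, and $\pi$ fixes it. In both cases the constraint remains true under $\pi\eta$.
- *Recursion variables.* If $X$ is bound inside $\gamma$, the induction hypothesis applies to $\varphi_X$. Otherwise the scope of $\varphi_X$ is contained in $F$, where $\eta$ and $\pi\eta$ agree, and locality applies. ∎

**Lemma 10.** If $\psi$ is clean and guarded, then every judgement $t\models\psi$ has a witness.

*Proof.* Repeat the induction of Lemma 5 for arbitrary traces, treating $\forall x\le\gamma+F.\,\chi$ as a single step. Universal quantifiers occur nowhere else, so this is the only case that changes.

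By induction, the existential conjunct provides a value $c\notin\delta(F)$ and a witness $u$ for $(t,\delta[x\mapsto c])\models x\neq F\wedge\gamma$. We may take $u$ nonempty. By Lemma 9, $u$ is then a witness for $x\neq F\wedge\gamma$ at every value $d$ outside $u$ and $\delta(F)$. For each of the finitely many remaining values, induction gives a witness for $(x\neq F\wedge\gamma)\vee\chi$. The longest of all these prefixes is a witness for both conjuncts. ∎

**Guarding a formula.** Let $\varphi$ be closed and clean. For a subformula $\chi$ and a subset $V$ of its scope $F$, define $\chi^V$ as follows. The translation fixes $\mathsf{tt}$, $\mathsf{ff}$ and recursion variables, and commutes with $\vee$, $\wedge$ and $\min X$. The other clauses are
$$
\begin{aligned}
(\langle b\rangle\theta)^V&=\langle b\wedge\star\neq V\rangle\theta^V,\\
(\exists x.\theta)^V&=\exists x.\big((x\neq V\wedge\theta^V)\vee(x\sim V\wedge\theta^{Vx})\big),\\
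(\forall x.\theta)^V&=\forall x\le\theta^{Vx}+F.\,\theta^V.
\end{aligned}
$$
In the quantifier clauses $x\notin F$, so $V\bar x=V$. Hence $\varphi^\varnothing$ is clean and guarded.

**Lemma 11.** The formulae $\varphi$ and $\varphi^\varnothing$ agree on sparse traces.

*Proof.* Structural induction gives $[\![\chi^V]\!]\rho\subseteq[\![\chi]\!]\rho$ for all $V$ and $\rho$. Indeed, once the superscripts on its right-hand side are erased, each clause implies the original formula, and least fixed points are monotone in their operators. So $\varphi^\varnothing$ implies $\varphi$.

Conversely, let $t$ be sparse and $(t,\delta)\models\chi$. We show by induction on the derivation that $(t,\delta)\models\chi^V$ for every copy $\chi^V$ in $\varphi^\varnothing$ such that no value of $\delta(V)$ occurs in $t$. The cases not listed are immediate.

- *$\langle b\rangle\theta$.* The first letter is outside $\delta(V)$, so the added constraint holds.
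- *$X$.* This copy is bound by $\min X.(\varphi_X)^W$ for some $W\subseteq V$, since superscripts only grow on the way down. Apply the induction hypothesis to $(\varphi_X)^W$.
- *$\exists x.\theta$.* Let $d$ be the chosen value. If $d\in\delta(V)$, then $d$ does not occur in $t$, and induction gives the second disjunct. Otherwise it gives the first.
- *$\forall x.\theta$.* Induction gives $\theta^V$ at every value, and hence the universal conjunct. Choose $c$ outside $t$ and $\delta(F)$. Induction gives $\theta^{Vx}$ at $c$, and hence the existential conjunct. ∎

*Proof of Theorem 8.* Part 1 follows from Lemma 10, since witnesses are good prefixes. For part 2, let $\varphi$ be clean. Part 1, Lemma 11 and Corollary 7 give
$$[\![\varphi^\varnothing]\!]=\mathrm{int}(\varphi^\varnothing)=\mathrm{int}(\varphi).$$
If $\varphi$ is monitorable, the last set is $[\![\varphi]\!]$. Formulae that are not clean are covered by Proposition 13 below. ∎

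### 4.2 …Provided That Variables Are Not Rebound

The word "clean" cannot be removed from the first part of Theorem 8.

**Example 12.** At sort $(\{x\},F)$, the test $x\neq\{x\}$ is $\mathsf{tt}$ and the test $x\sim\{x\}$ is $\mathsf{ff}$. The existential production therefore gives, up to these constants, $\exists x.\theta$ for any $\theta$ of sort $(\varnothing,Fx)$. So the following formula is guarded:
$$\psi=\forall x\le\gamma+\varnothing.\,\mathsf{ff},\qquad\text{where}\quad\gamma=\forall z\le\mathsf{tt}+\{x\}.\ \exists x.\mathrm{Occ}(z).$$
The guard $\gamma$ requires $\mathrm{Occ}(z)$ precisely when $z$ has the value of the outer $x$, so it is equivalent to $\mathrm{Occ}(x)$. Thus $\psi\equiv\exists x.\mathrm{Occ}(x)\wedge\forall x.\mathrm{Occ}(x)\equiv\varphi_{\rm all}$, which is not monitorable.

The argument of [1] uses the invariant that a variable sharing its value with a member of $V$ is itself in $V$. Here $z$ breaks that invariant, and rebinding $x$ then lifts the restriction on modalities. The same device applies to every formula, as we show in Appendix A.2.

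**Proposition 13.** Every closed formula of $\mathrm{minHML}^d$ is equivalent to a guarded formula, in general not a clean one.

Corollary 7 nevertheless yields a maximal monitorable fragment when rebinding is allowed. Define the *double* $\varphi^{(2)}$ of $\varphi$ by splitting each data variable $x$ into $x_1,x_2$. Replace each quantifier $Qx$ by $Qx_1.Qx_2$, and each equality $e=f$ by $e_1=f_1\wedge e_2=f_2$, where $\star_1$ and $\star_2$ both stand for $\star$.

**Theorem 14.** For every closed $\varphi\in\mathrm{minHML}^d$, we have $[\![\varphi^{(2)}]\!]=\mathrm{int}(\varphi)$. Hence every double is monitorable, and $\varphi$ is monitorable if and only if $\varphi\equiv\varphi^{(2)}$.

*Proof.* An environment for $\varphi^{(2)}$ over $\mathbb D$ is an environment for $\varphi$ over $\mathbb D\times\mathbb D$. Under this identification, $\varphi^{(2)}$ on $t=t_0t_1\cdots$ has the same derivations as $\varphi$ on $(t_0,t_0)(t_1,t_1)\cdots$, except that each quantifier step is split in two.

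Choose a bijection $\beta:\mathbb D\times\mathbb D\to\mathbb D$ and put $\iota(d)=\beta(d,d)$. By renaming, $t\models\varphi^{(2)}$ if and only if $\iota t\models\varphi$. The range of $\iota$ omits infinitely many values, so Corollary 7 gives the equality. Every good prefix for $\varphi$ is then good for $\varphi^{(2)}$, so $\varphi^{(2)}$ is monitorable. ∎

## References

1. L. Aceto, A. Achilleos, D. P. Attard, L. Exibard, A. Francalanza, A. Ingólfsdóttir and K. Lehtinen. Monitorability for the modal mu-calculus over systems with data: From practice to theory. *CONCUR 2025*, LIPIcs 348, article 4. We follow the version arXiv:2506.06172.
2. L. Aceto, A. Achilleos, A. Francalanza, A. Ingólfsdóttir and K. Lehtinen. Adventures in monitorability: From branching to linear time and back again. *Proc. ACM Program. Lang.* 3 (POPL), 2019.
3. L. Aceto, A. Achilleos, A. Francalanza, A. Ingólfsdóttir and K. Lehtinen. The best a monitor can do. *CSL 2021*.
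4. M. Amara, M. A. Foughali, G. Bernardi, A. Francalanza and N. Ordoño Wallig. On the monitorability of linear-time timed logics. arXiv:2611.25276, 2026.
5. A. Artale, A. Mazzullo and A. Ozaki. First-order temporal logic on finite traces: Semantic properties, decidable fragments, and applications. arXiv:2202.00610, 2022.
6. C. Eisner, D. Fisman, J. Havlicek, Y. Lustig, A. McIsaac and D. Van Campenhout. Reasoning with temporal logic on truncated paths. *CAV 2003*, 27–39.
7. M. J. Gabbay and A. M. Pitts. A new approach to abstract syntax with variable binding. *Formal Aspects of Computing* 13, 2002.
8. K. Havelund, D. Peled and D. Ulus. First order temporal logic monitoring with BDDs. *FMCAD 2017*.
9. B. Klin and M. Łełyk. Scalar and vectorial μ-calculus with atoms. arXiv:1803.06752, 2018.
10. O. Kupferman and M. Y. Vardi. Model checking of safety properties. *Formal Methods in System Design* 19, 2001.

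## A Appendix

### A.1 Proof of Lemma 2

Rename the recursion variables apart. Let $I(\chi)$ be the set of pairs $(t,\delta)$ with $t$ infinite and $(t,\delta)\models\chi$.

Put $\rho(X)=I(\varphi_X)$. Structural induction gives $[\![\chi]\!]\rho\subseteq I(\chi)$. In the case $\chi=\min X.\varphi_X$, the induction hypothesis says that $\rho(X)$ is a pre-fixed point. The least fixed point is thus contained in $\rho(X)=I(\chi)$.

Conversely, define $\rho^*(X)=[\![\min X.\varphi_X]\!]\rho^*$, from the outermost binders inwards. Then $\rho^*(X)=[\![\varphi_X]\!]\rho^*$, so the sets $[\![\chi]\!]\rho^*$ are closed under the rules and contain the sets $I(\chi)$. The denotation of a closed formula does not depend on the interpretation, so the two inclusions prove the lemma. ∎

### A.2 Proof of Proposition 13

Fix a variable $z$ that does not occur in the formula. At sort $(\varnothing,F)$, modalities and existential quantifiers are unrestricted, up to trivial constants. So only universal quantifiers need translating. Working from the top down, replace $\forall x.\chi$, with current scope $F$, by
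$$\forall x\le\gamma+F.\,\chi,\qquad\text{where}\quad\gamma=\forall z\le\mathsf{tt}+Fx.\ \exists x.(\langle x=z\rangle\mathsf{tt}\wedge\chi),$$
and continue in all copies of $\chi$. As in Example 12, the inner $\exists x$ empties $V$. Thus every copy of $\chi$ is reached with $V=\varnothing$, and the result is guarded.

Suppose that the meaning of $\chi$ does not depend on $z$. Then $\gamma$ says that $\chi$ holds whenever $x$ is given the current value of a variable in $Fx\setminus\{z\}$. Taking that variable to be $x$ shows that $\gamma$ implies $\chi$. Also, $\forall x.\chi$ implies $\gamma$ at every value of $x$. Hence the replacement is equivalent to $\forall x.\chi$.

By structural induction, each subformula and its translation therefore have the same denotation, independent of $z$, under every interpretation that is independent of $z$. In the fixed-point case, the two transfinite sequences of approximants coincide, since they remain independent of $z$. ∎
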